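\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\proof}[1]{\par\medskip\noindent{\bf Proof#1.}}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1.} {\it #2}}

\title{A justification of de Gennes' analogy for chiral smectics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the bulk ground states of de Gennes' energy for a chiral smectic A liquid crystal in three dimensions. A classical prediction is that such a material responds to chirality as a superconductor responds to a magnetic field. We prove this near the nematic--smectic transition, for arbitrary positive elastic constants and every Ginzburg-Landau parameter $\kappa$. Flat layers are the only minimizers below a critical chirality, and this chirality converges to the lower critical field of the superconductor. The whole bulk energy converges as well. For $\kappa<1/\sqrt2$, the flat layers give way directly to the cholesteric helix. For $\kappa>1/\sqrt2$, the two are separated by a twisted smectic phase carrying a positive density of screw dislocations. The main tool is a sharp lower bound for the cost of twist whose error is proportional to the energy itself.
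\end{abstract}

\section{Introduction}

This paper concerns the competition between layers and twist in a liquid crystal made of chiral molecules. We use the model of de Gennes \cite{dG}, written in dimensionless form.

The material is described by a director $n:\RR^3\to S^2$ and an order parameter $\psi:\RR^3\to\CC$. The layers are the level sets of the phase of $\psi$, and $q>0$ is their preferred wave number. We set
$$D\psi=\nabla\psi-iqn\psi,\qquad D_\parallel\psi=n\cdot D\psi,\qquad D_\perp\psi=D\psi-(D_\parallel\psi)\,n,$$
$$\BB=q\curl n,\qquad b=n\cdot\BB,\qquad \BB_\perp=\BB-b\,n.$$
Thus $b$ measures the twist of the director and $\BB_\perp$ its bend. Without chirality, the energy density is
$$e=|D_\perp\psi|^2+\gamma|D_\parallel\psi|^2+\frac{\kappa^2}{2}(1-|\psi|^2)^2+k_1q^2(\dv n)^2+b^2+k_3|\BB_\perp|^2,$$
where $\kappa,\gamma,k_1,k_3>0$ are material constants.

Since we are interested in bulk phases, we work with periodic configurations of arbitrary period. A pair $(\psi,n)\in H^1_{loc}(\RR^3,\CC\times S^2)$ is {\it admissible} if there are a lattice $\Gamma\subset\RR^3$ of rank three and real constants $\vartheta_p$ such that
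$$n(x+p)=n(x),\qquad \psi(x+p)=e^{i\vartheta_p}\psi(x)\qquad\text{for }p\in\Gamma.$$
We write $\av{\cdot}$ for the mean value of a periodic function. For a chirality $h\ge0$, the energy per unit volume and the bulk energy are
$$E_h(\psi,n)=\av{e-2hb},\qquad f_q(h)=\inf\{E_h(\psi,n)\,:\,(\psi,n)\text{ admissible}\}.$$
The infimum also runs over the lattice, and the word minimizer will always refer to this infimum.

The chiral term favors $b=h$. On the other hand, $|\psi|=1$ and $D\psi=0$ force $\curl n=0$. There are two simple ways out of this conflict. A {\it flat smectic} gives up the twist:
$$n\equiv\nu\in S^2,\qquad \psi=e^{i(q\nu\cdot x+\vartheta)},\qquad E_h=0.$$
A {\it cholesteric} gives up the layers:
$$\psi\equiv0,\qquad q\curl n=hn,\qquad E_h=\frac{\kappa^2}{2}-h^2.$$
For $h>0$, its director is a helix (see Proposition \ref{prohelix} in Appendix). The two energies cross at $H_c=\kappa/\sqrt2$.

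De Gennes \cite{dG} observed that $e$ resembles the Ginzburg-Landau energy of a superconductor, with $qn$ in the role of the vector potential. Renn \& Lubensky \cite{RL} developed this into the following prediction (see also Matsumoto, Kamien \& Alexander \cite{MKA}). Twist is completely expelled from the smectic until $h$ reaches the lower critical field $H_{c_1}$ of the superconductor. If $\kappa<1/\sqrt2$ (type I), the material then turns directly into a cholesteric. If $\kappa>1/\sqrt2$ (type II), twist enters through screw dislocations, and the cholesteric takes over only at $h=\kappa^2$. An intermediate phase of this kind was observed by Goodby et al.\ \cite{Go}.

The mathematical analysis of the model goes back to Bauman, Calderer, Liu \& Phillips \cite{BCLP}. For a bounded sample and large twist and bend constants, they located the transition from $\psi\equiv0$ to $\psi\not\equiv0$ up to multiplicative constants. Pan \cite{P1,P2} introduced critical wave numbers modeled on the critical fields. The nucleation of layers at the boundary was studied by Helffer \& Pan \cite{HP} and Fournais, Kachmar \& Pan \cite{FKP}. These results are mainly about the onset of smectic order. To our knowledge, neither the threshold at which twist enters a fully developed smectic nor the dividing value $\kappa=1/\sqrt2$ has been established for the three-dimensional energy.

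Our goal is to establish both. The difficulty is that the analogy is not an identity. The constraint $|n|=1$ and the splay term destroy gauge invariance. Moreover, the ``applied field'' $hn$ and the axis of anisotropy are themselves unknown, and they make full turns in the configurations of interest.

\section{Main results}

We first define the quantities attached to the superconductor. For a complex function $u$ and a vector field $A$ on a planar domain, let
$$g(u,A)=|\nabla u-iAu|^2+(\curl A)^2+\frac{\kappa^2}{2}(1-|u|^2)^2.$$
The bulk energy in an applied field $h\in\RR$ is
\begin{equation}\label{defF}
F(h)=\lim_{\ell\to\infty}\frac{m_\ell(h)}{\ell^2},\qquad m_\ell(h)=\inf_{(u,A)\in H^1}\int_{(0,\ell)^2}\big(g(u,A)-2h\curl A\big)\,dx.
\end{equation}
A pair $(u,A)\in H^1_{loc}(\RR^2,\CC\times\RR^2)$ with $|u|\le1$ is called {\it localized} if $g(u,A)$ has compact support. The lower critical field is given by the least energy per unit flux:
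\begin{equation}\label{defH}
2H_{c_1}=\inf\bigg\{\frac{\int_{\RR^2}g(u,A)\,dx}{\big|\int_{\RR^2}\curl A\,dx\big|}\,:\,(u,A)\text{ localized, with nonzero flux}\bigg\}.
\end{equation}
Both $F$ and $H_{c_1}$ are determined by $\kappa$. The corresponding threshold of the liquid crystal is
$$h_{c_1}(q)=\sup\{h\ge0\,:\,f_q(h)=0\}.$$

\noindent{\bf Notation:} The letter $C$ stands for positive constants that depend only on $\kappa,\gamma,k_1,k_3$. We also set
$$c=\min\{1,\gamma,k_3\}.$$

Our main result deals with the limit $q\to\infty$. As explained in Section \ref{physi}, this limit describes a fixed material whose temperature approaches the nematic--smectic transition.

\begin{thm}\label{thm1}
Let $\kappa,\gamma,k_1,k_3>0$ be fixed.
\begin{enumerate}
\item[(i)] If $q\ge256$, every admissible pair satisfies
\begin{equation}\label{twist}
2H_{c_1}\,|\av{b}|\le(1+Cq^{-1/8})\,\av{e}.
\end{equation}
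\item[(ii)] For every $h\ge0$, $f_q(h)\to F(h)$ as $q\to\infty$.
\item[(iii)] $h_{c_1}(q)\to H_{c_1}$ as $q\to\infty$. For $0\le h<h_{c_1}(q)$, the flat smectics are the only minimizers.
\end{enumerate}
\end{thm}

Statement (iii) is not a consequence of (ii). The threshold may be decided by configurations with very few dislocations, so that any error proportional to the volume is too large. This is why the error in \eqref{twist} has to be proportional to the energy. The vortex ball estimates of Jerrard \cite{J} and Sandier \cite{S} do not give the constant in \eqref{twist}: they lose an amount of order one per vortex, which at fixed $\kappa$ is the order of the whole vortex energy. Instead, we cut the configuration into planar discs and complete each of them to a competitor in \eqref{defH}.

The second result is the distinction between type I and type II. It holds for finite $q$, with explicit constants.

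\begin{thm}\label{thm2}
\begin{enumerate}
\item[(i)] Assume that $\sqrt2\,\kappa\le1-\frac{6}{cq}$. Then
$$f_q(h)=\min\Big\{0,\frac{\kappa^2}{2}-h^2\Big\}\qquad\text{for every }h\ge0.$$
The minimizers are exactly the flat smectics if $h<H_c$, the cholesterics if $h>H_c$, and these two families if $h=H_c$.
\item[(ii)] Assume that $\sqrt2\,\kappa\ge1$ and $cq\ge6\kappa$. The cholesterics are the only minimizers if $h\ge\kappa^2\big(1+\frac{6\kappa}{cq}\big)$. They are not minimizers if $0<h\le\kappa^2\big(1-\frac{3\gamma\kappa^2}{16q^2}\big)$.
\end{enumerate}
\end{thm}

Since $h_{c_1}(q)\le H_c$, Theorem \ref{thm1} gives $H_{c_1}\le H_c$. If $\kappa>1/\sqrt2$, then $H_c<\kappa^2$. Hence, for every $h$ in the nonempty interval $(H_{c_1},\kappa^2)$ and all large $q$, neither the flat smectic nor the cholesteric is optimal. We describe this range in terms of the dislocation density
$$\mu(\psi,n)=\BB+\curl\im(\bar\psi D\psi).$$
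This vector field vanishes on open sets where $|\psi|=1$. A dislocation of unit strength carries the flux $2\pi$.

\begin{thm}\label{thm3}
Let $\kappa>1/\sqrt2$ and let $h\in(H_{c_1},\kappa^2)$ be a point at which the concave function $F$ is differentiable. Then $b_*:=-F'(h)/2$ is positive. Along a sequence $q\to\infty$, let $(\psi_q,n_q)$ be admissible pairs with $E_h(\psi_q,n_q)-f_q(h)\to0$. Then
\begin{equation}\label{mixed}
\begin{gathered}
\liminf\av{|\psi_q|^2}>0,\qquad \av{b}\to b_*,\\
\av{|D_\parallel\psi_q|^2+q^2(\dv n_q)^2+|\BB_\perp|^2}\to0.
\end{gathered}
\end{equation}
Moreover, for every $\delta>0$ there are periodic sets $Z_q\subset\RR^3$ of volume fraction at least $1-\delta$ with the following property. For any choice of $z_q\in Z_q$, along a subsequence,
$$n_q(z_q+q\,\cdot)\to N\ \text{ in }L^2_{loc}(\RR^3),\qquad \mu(\psi_q,n_q)(z_q+q\,\cdot)\to b_*N\ \text{ in }\mathcal D'(\RR^3),$$
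where $N$ is a helix with $\curl N=b_*N$.
\end{thm}

In words, the layers survive, the director forms a helix of pitch $2\pi q/b_*$, and on the scale of the pitch the dislocations are parallel to the director, i.e., they are of screw type.

The upper bound behind Theorem \ref{thm1} comes from a stack of rotated slabs, a geometry taken from Renn \& Lubensky \cite{RL}:

\begin{pro}\label{proup}
For every $h\ge0$, $\ \limsup_{q\to\infty}f_q(h)\le F(h)$.
\end{pro}

\begin{rem}\rm
Renn \& Lubensky also predict that the dislocations line up in regularly spaced grain boundaries. We do not prove this microscopic arrangement, nor that $f_q(h)$ is attained in the intermediate phase. We do not need to know which vortex, if any, attains \eqref{defH}. The exponent $1/8$ in \eqref{twist} has not been optimized.
\end{rem}

Section \ref{physi} translates the results into physical variables, and Section \ref{prelim} collects elementary facts. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec1}, \ref{sec2} and \ref{sec3}. The construction for Proposition \ref{proup}, which is independent of these three sections, is given in Section \ref{secup}. The Appendix identifies the helices.

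\section{Physical context}\label{physi}

In physical variables, the energy density of de Gennes is
\begin{align*}
&C_\perp|D_\perp\Psi|^2+C_\parallel|D_\parallel\Psi|^2+r|\Psi|^2+\frac{g_0}{2}|\Psi|^4\\
&\qquad+K_1(\dv n)^2+K_2(n\cdot\curl n-\tau)^2+K_3|n\times\curl n|^2,
\end{align*}
with $D=\nabla-iq_0n$. Here $2\pi/q_0$ is the layer spacing, $2\pi/\tau$ is the natural pitch, and $r<0$ is proportional to the distance from the transition temperature. A saddle-splay term with constant coefficient has mean zero and is omitted.

\medskip\noindent{\bf Scaling.} Let $\Psi=\Psi_0\psi$ with $\Psi_0^2=|r|/g_0$. We measure lengths in units of the twist penetration depth $\lambda$, defined by $\lambda^2=K_2/(C_\perp q_0^2\Psi_0^2)$, and energy densities in units of $C_\perp\Psi_0^2/\lambda^2$. Up to an additive constant, the density becomes $e-2hb$ with $\gamma=C_\parallel/C_\perp$, $k_i=K_i/K_2$ and
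$$\kappa^2=\frac{g_0K_2}{C_\perp^2q_0^2},\qquad q^2=\frac{g_0K_2}{C_\perp|r|},\qquad h=\frac{g_0K_2\,\tau}{C_\perp q_0|r|}.$$
The parameters $\kappa,\gamma,k_1,k_3$ do not involve $r$, while $q\to\infty$ as $r\uparrow0$.

\medskip\noindent{\bf Phase diagram.} By Theorem \ref{thm1}, the flat smectic phase is bounded in the $(r,\tau)$ plane by the curve
$$\tau=\big(H_{c_1}+o(1)\big)\frac{C_\perp q_0}{g_0K_2}\,|r|\qquad\text{as }r\uparrow0.$$
Its slope is independent of $C_\parallel$, $K_1$ and $K_3$. For a type I material and small $|r|$, Theorem \ref{thm2} shows that this curve is exactly a straight line, with $H_c$ in place of $H_{c_1}+o(1)$, and that it borders the cholesteric phase. For a type II material, the cholesteric phase begins at the same expression with $\kappa^2$ in place of $H_{c_1}$. A wedge of twisted smectic lies in between.

\section{Some preliminaries}\label{prelim}

Replacing $\psi$ by $\psi/\max\{1,|\psi|\}$ leaves $b$ unchanged and does not increase any term of $e$. It strictly lowers the potential where $|\psi|>1$. We may therefore assume $|\psi|\le1$ in lower bounds, and every minimizer has this property. The same truncation applies to $g$.

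For periodic $n$ we have $\av{|\nabla n|^2}=\av{(\dv n)^2+|\curl n|^2}$. Also, $2hb\le\frac12e+2h^2$. Consequently,
\begin{equation}\label{apriori}
\av{q^2|\nabla n|^2}\le C\av{e},\qquad \av{e}\le2E_h+4h^2.
\end{equation}

Let $(u,A)$ be an $H^1$ pair in dimension two or three with $|u|\le1$, and write $D_k=\partial_k-iA_k$. Its current and its vorticity are (see Sandier \& Serfaty \cite{SS})
$$j(u,A)=\im\big(\bar u(\nabla u-iAu)\big),\qquad \omega(u,A)=\curl\big(A+j(u,A)\big).$$
Direct differentiation for smooth pairs, followed by approximation, gives
\begin{equation}\label{curlj}
\partial_kj_l-\partial_lj_k=2\im(\overline{D_ku}\,D_lu)-|u|^2(\partial_kA_l-\partial_lA_k).
\end{equation}
In the plane, it follows that
\begin{equation}\label{vort}
|\omega|=\big|(1-|u|^2)\curl A+2\im(\overline{D_1u}\,D_2u)\big|\le Cg(u,A).
\end{equation}
For a localized pair, $j$ has compact support, so that $\int\curl A=\int\omega$. Hence $0<H_{c_1}<\infty$.

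These quantities are invariant under the gauge transformations $(u,A)\mapsto(ue^{i\varphi},A+\nabla\varphi)$. In \eqref{defH} we may thus allow any $A\in L^2_{loc}$ with compactly supported $\curl A\in L^2$, because such a field differs from an $H^1_{loc}$ field by a gradient.

\begin{lem}\label{lemF}
The limit \eqref{defF} exists and equals $\sup_\ell m_\ell(h)/\ell^2$. The function $F$ is concave and $-h^2\le F(h)\le0$. Moreover,
$$F(h)<0\ \text{ for }h>H_{c_1},\qquad F(h)<\frac{\kappa^2}{2}-h^2\ \text{ for }0<h<\kappa^2.$$
\end{lem}

\proof{ of Lemma \ref{lemF}} The density $g-2h\curl A+h^2$ is nonnegative. Therefore $m_L+h^2L^2\ge\lfloor L/\ell\rfloor^2(m_\ell+h^2\ell^2)\ge0$. Since each $m_\ell$ is concave and nonpositive, the first assertions follow.

If $h>H_{c_1}$, there is a localized pair with $\int(g-2h\curl A)<0$; the sign of the flux can be chosen by passing to $(\bar u,-A)$. Take translates of this pair along a fixed square lattice, so that the supports of their energy densities are disjoint. Keep those whose support lies in $(0,L)^2$, multiply their functions and add their vector fields. The densities add up, which gives $F(h)<0$.

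If $0<h<\kappa^2$, a truncation of $e^{-hx_1^2/2}$ provides a real $\phi\in C_c^\infty(\RR)$ with $\int(\phi'^2+h^2x_1^2\phi^2)<\kappa^2\int\phi^2$. Choose $L$ larger than the diameter of its support, and take
$$A=(0,hx_1),\qquad u=t\sum_{k\in\mathbb Z}\phi(x_1-kL)\,e^{ihkLx_2}.$$
For small $t>0$, the mean of $g-2h\curl A$ is smaller than $\kappa^2/2-h^2$.\qed

\section{Proof of Theorem \ref{thm1}}\label{sec1}

We begin with a local version of \eqref{defH}. Its proof replaces $u$ on a circle by an $S^1$-valued function and then extends it. For a replacement of this kind on curves along which $|u|\ge1/2$, see Ignat \& Otto \cite[Section 6]{IO}. Here $u$ may vanish on the circle, and the cost must remain linear in the energy.

\begin{lem}\label{lemdisc}
Let $\mathcal D\subset\RR^2$ be a disc of radius $r\ge1$. If $(u,A)$ is smooth on $\overline{\mathcal D}$ and $|u|\le1$, then
$$2H_{c_1}\bigg|\int_{\mathcal D}\omega(u,A)\,dx\bigg|\le\int_{\mathcal D}g(u,A)\,dx+C\int_{\partial\mathcal D}g(u,A)\,d\mathcal H^1.$$
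\end{lem}

\proof{ of Lemma \ref{lemdisc}} We center the disc at the origin. Let $s$ be the arclength on $\partial\mathcal D$, let $a$ and $j_s$ be the tangential components of $A$ and $j(u,A)$, and put $D_s=\partial_s-ia$. For an arc $I$, set
$$\eta(I)=\int_I\big(|D_su|^2+(1-|u|^2)^2\big)\,ds.$$
Then $\eta:=\eta(\partial\mathcal D)\le C\int_{\partial\mathcal D}g\,d\mathcal H^1$.

\step{1}{An $S^1$-valued function on the circle.} We construct a Lipschitz function $\sigma:\partial\mathcal D\to S^1$ such that, with the real function $v$ defined by $D_s\sigma=iv\sigma$,
\begin{equation}\label{sigma}
\int_{\partial\mathcal D}\big(v^2+|u-\sigma|^2+|v-j_s|\big)\,ds\le C\eta.
\end{equation}
Divide the circle into closed arcs of length between $1$ and $2$, and call an arc $I$ good if $\eta(I)\le1/32$. A good arc contains a point where $1-|u|\le\sqrt{\eta(I)}\le1/4$, and the oscillation of $|u|$ on it is at most $\sqrt{2\eta(I)}\le1/4$. Thus $|u|\ge1/2$ on good arcs, and there we set $\sigma=u/|u|$. From $D_su=(\partial_s|u|+i|u|v)\sigma$ we get
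$$|v|\le2|D_su|,\qquad|u-\sigma|\le1-|u|^2,\qquad|v-j_s|=(1-|u|^2)|v|.$$
So a good arc contributes at most $C\eta(I)$ to \eqref{sigma}.

At the endpoints that belong to no good arc, set $\sigma=1$. On a bad arc $I=[s_0,s_1]$, define
$$\sigma(s)=\sigma(s_0)\exp\Big(i\int_{s_0}^sa+iv\,(s-s_0)\Big),$$
where the constant $v\in[-\pi,\pi]$ is chosen so as to reach the prescribed value at $s_1$. This is possible since $s_1-s_0\ge1$. As $|j_s|\le1+|D_su|^2$, the contribution of $I$ is at most $C(1+\eta(I))$, which is at most $C\eta(I)$ because the arc is bad. This proves \eqref{sigma}.

\step{2}{Completion to a localized pair.} Outside $\mathcal D$ we use the coordinates $x=(r+t)e^{is/r}$, $t\ge0$. The metric is $dt^2+(1+t/r)^2ds^2$, and $1\le1+t/r\le3$ for $t\le2$. Identifying vector fields with one-forms, we extend $(u,A)$ by
$$(\tilde u,\tilde A)=\begin{cases}
\big((1-t)u+t\sigma,\ a\,ds\big)&\text{if }0\le t\le1,\\
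\big(\sigma,\ (a+(t-1)v)\,ds\big)&\text{if }1\le t\le2,\\
\big(\sigma,\ (a+v)\,ds\big)&\text{if }t\ge2,
\end{cases}$$
where $u,\sigma,a,v$ are regarded as functions of $s$. The function $\tilde u$ is locally Lipschitz and $|\tilde u|\le1$. The tangential component of $\tilde A$ does not jump across the circles $t=0,1,2$. Hence $\curl\tilde A$ has no singular part; outside $\mathcal D$, it equals $v/(1+t/r)$ for $1<t<2$ and vanishes elsewhere.

For $0<t<2$ we have $1-|\tilde u|^2\le2|u-\sigma|$, and therefore
$$g(\tilde u,\tilde A)\le C\big(|D_su|^2+v^2+|u-\sigma|^2\big).$$
For $t>2$ we have $g(\tilde u,\tilde A)=0$. The total flux of $\tilde A$ is $\int_{\partial\mathcal D}(a+v)\,ds$. By \eqref{defH} and \eqref{sigma},
$$2H_{c_1}\bigg|\int_{\partial\mathcal D}(a+v)\,ds\bigg|\le\int_{\mathcal D}g(u,A)\,dx+C\eta.$$
Finally, $\int_{\mathcal D}\omega\,dx=\int_{\partial\mathcal D}(a+j_s)\,ds$ differs from this flux by at most $C\eta$, again by \eqref{sigma}.\qed

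We pass to three dimensions by slicing. For $\nu\in S^2$ and $P_\nu=Id-\nu\otimes\nu$, let
$$g_\nu(u,A)=|P_\nu(\nabla u-iAu)|^2+(\nu\cdot\curl A)^2+\frac{\kappa^2}{2}(1-|u|^2)^2.$$
The restriction of $(u,P_\nu A)$ to a plane orthogonal to $\nu$ has energy density $g_\nu$ and vorticity $\nu\cdot\omega$. We denote by $B_R\subset\RR^3$ the ball of radius $R\ge2$ centered at the origin, and we use the weight
\begin{equation}\label{chi}
\chi(x)=\Big(1-\frac{|x|}{R}\Big)_+=\frac1R\int_0^R{\bf 1}_{B_r}(x)\,dr,\qquad\int\chi\,dx=\frac{\pi R^3}{3}.
\end{equation}

\begin{lem}\label{lemball}
Let $(u,A)$ be smooth on $\overline{B_R}$ with $|u|\le1$, and let $\nu\in S^2$. Then
\begin{equation}\label{ball1}
2H_{c_1}\bigg|\int\chi\,\nu\cdot\omega\,dx\bigg|\le\int\chi\,g_\nu\,dx+\frac CR\int_{B_R}g_\nu\,dx.
\end{equation}
Moreover, for every $h\in\RR$,
\begin{equation}\label{ball2}
\int\chi\,(g_\nu-2h\,\nu\cdot\curl A)\,dx\ge\big(F(h)-o(1)\big)\int\chi\,dx\qquad\text{as }R\to\infty,
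\end{equation}
where $o(1)$ does not depend on $(u,A)$ or $\nu$.
\end{lem}

\proof{ of Lemma \ref{lemball}} For $r<R$, slice $B_r$ by the planes orthogonal to $\nu$. Lemma \ref{lemdisc} applies to the slices of radius at least $1$. By the coarea formula, their boundary terms add up to at most $C\int_{\partial B_r}g_\nu$. The other slices lie in $\{r-1<|x|<r\}$, where we use \eqref{vort}. We obtain
$$2H_{c_1}\bigg|\int_{B_r}\nu\cdot\omega\,dx\bigg|\le\int_{B_r}g_\nu\,dx+C\int_{\partial B_r}g_\nu\,d\mathcal H^2+C\int_{r-1<|x|<r}g_\nu\,dx.$$
Averaging over $r\in(0,R)$ gives \eqref{ball1}.

For \eqref{ball2}, take a grid of cubes of side $\ell=\sqrt R/2$ with one axis along $\nu$. The density $g_\nu-2h\,\nu\cdot\curl A+h^2$ is nonnegative, and by slicing, its mean on each cube is at least $m_\ell/\ell^2+h^2$. The cubes contained in $B_r$ cover $B_{r-2\ell}$ when $r>2\ell$. By \eqref{chi},
$$\int\chi\,(g_\nu-2h\,\nu\cdot\curl A+h^2)\,dx\ge\Big(\frac{m_\ell(h)}{\ell^2}+h^2\Big)\Big(1-\frac{2\ell}{R}\Big)^4\int\chi\,dx,$$
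and \eqref{ball2} follows from \eqref{defF}.\qed

The next lemma turns a piece of liquid crystal into a piece of superconductor. On a ball of moderate energy, $n$ is close to a constant in $L^2$, but not uniformly, and the energy might concentrate where $n$ deviates from this constant. A mollification takes care of this. We write $J=\im(\bar\psi D\psi)$ and define
\begin{equation}\label{defMT}
M=\int_{B_{2R}}\big(e+q^2|\nabla n|^2\big)\,dx,\qquad T=\int\big(\chi\,b+\nabla\chi\cdot(n\times J)\big)\,dx.
\end{equation}
The second term in $T$ cancels the part of the twist that is linear in small perturbations of flat layers. It will disappear when we average over the center of the ball.

\begin{lem}\label{lemfreeze}
Let $R\ge2$, $q\ge R^8$, and let $(\psi,n)\in H^1(B_{2R},\CC\times S^2)$ satisfy $|\psi|\le1$ and $M\le R^5$. Then there are $\nu\in S^2$ and a smooth pair $(u,A)$ on $\overline{B_R}$, with $|u|\le1$, such that
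\begin{align}
&\int_{B_R}g_\nu(u,A)\,dx\le CM,\qquad\int\chi\,g_\nu(u,A)\,dx\le\int\chi\,e\,dx+\frac{CM}{R},\label{fr1}\\
&\bigg|\int\chi\,\nu\cdot\omega(u,A)\,dx-T\bigg|\le\frac{CM}{R},\label{fr2}\\
&\bigg|\int\chi\,(\nu\cdot\curl A-b)\,dx\bigg|\le CR.\label{fr3}
\end{align}
\end{lem}

\proof{ of Lemma \ref{lemfreeze}}
\step{1}{Choice of $\nu$ and $(u,A)$.} Let $\bar n$ be the mean of $n$ on $B_{2R}$ and let $\nu$ be a point of $S^2$ closest to $\bar n$. Then $|n-\nu|\le2|n-\bar n|$. Set
$$A_0=q(n-\nu),\qquad u_0=e^{-iq\nu\cdot x}\psi,$$
so that $\nabla u_0-iA_0u_0=e^{-iq\nu\cdot x}D\psi$, $\curl A_0=\BB$ and $j(u_0,A_0)=J$. By Poincar\'e's inequality and $|u_0|\le1$, the following bounds hold in $L^2(B_{2R})$:
\begin{equation}\label{L2}
\|\nabla A_0\|\le\sqrt M,\qquad\|A_0\|+\|\nabla u_0\|\le CR\sqrt M.
\end{equation}
In particular,
\begin{equation}\label{tilt}
\int_{B_{2R}}|n-\nu|\,\big(|D\psi|+|\BB|\big)\,dx\le\frac{CRM}{q}.
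\end{equation}
Let $\rho_\eps$ be a standard nonnegative radial mollifier supported in $B_\eps$, with $\eps=R^{-2}$. We define $u=\rho_\eps*u_0$ and $A=\rho_\eps*A_0$. From now on, $\|\cdot\|$ is the norm of $L^2(B_R)$. By \eqref{L2},
\begin{equation}\label{moll}
\|u-u_0\|\le\frac{C\sqrt M}{R},\qquad\|A-A_0\|\le\frac{\sqrt M}{R^2},\qquad\|A\|+\|\nabla u\|\le CR\sqrt M.
\end{equation}

\step{2}{The energy.} Consider
\begin{align*}
W&=\Big(P_\nu(\nabla u-iAu),\ \nu\cdot\curl A,\ \frac{\kappa}{\sqrt2}(1-|u|^2)\Big),\\
W_0&=\Big(e^{-iq\nu\cdot x}D_\perp\psi,\ b,\ \frac{\kappa}{\sqrt2}(1-|u_0|^2)\Big).
\end{align*}
Then $|W|^2=g_\nu(u,A)$ and $|W_0|^2\le e$. We claim that
\begin{equation}\label{W}
\|W-\rho_\eps*W_0\|\le\frac{C\sqrt M}{R}.
\end{equation}
There are three errors to estimate. The first is the commutator
$$\big(\rho_\eps*(A_0u_0)-Au\big)(x)=\int\rho_\eps(y)\big(A_0(x-y)-A(x)\big)u_0(x-y)\,dy.$$
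Its norm is at most $2\eps\sqrt M$, by \eqref{L2} and $|u_0|\le1$.

The second comes from the change of axis. We have
$$|P_\nu D\psi-D_\perp\psi|+|\nu\cdot\BB-b|\le2|n-\nu|\big(|D\psi|+|\BB|\big).$$
Convolution with $\rho_\eps$ maps $L^1$ to $L^2$ with norm at most $C\eps^{-3/2}=CR^3$. By \eqref{tilt}, this error has norm at most $CR^4M/q$. Since $\sqrt M\le R^{5/2}$ and $q\ge R^8$, this is at most $CR^{-3/2}\sqrt M$.

The third is in the potential, where \eqref{L2} and \eqref{moll} give
$$\big\|\rho_\eps*|u_0|^2-|u|^2\big\|\le\big\|\rho_\eps*|u_0|^2-|u_0|^2\big\|+2\|u-u_0\|\le\frac{C\sqrt M}{R}.$$
This proves \eqref{W}.

As $\|\rho_\eps*W_0\|^2\le M$, the first bound in \eqref{fr1} follows. For the second, we use Jensen's inequality and $|\rho_\eps*\chi-\chi|\le\eps/R$:
$$\int\chi|W|^2\,dx\le\int(\rho_\eps*\chi)\,|W_0|^2\,dx+\frac{CM}{R}\le\int\chi\,e\,dx+\frac{CM}{R}.$$

\step{3}{The twist.} The field $X=\curl(\chi\nu)=\nabla\chi\times\nu$ is divergence free, is supported in $\overline{B_R}$ and satisfies $|X|\le1/R$. By \eqref{tilt}, replacing $n$ by $\nu$ in the two products $n\cdot\BB$ and $n\times J$ changes $T$ by at most $CRM/q$. After an integration by parts,
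$$\bigg|T-\int X\cdot\big(A_0+j(u_0,A_0)\big)\,dx\bigg|\le\frac{CM}{R}.$$
Similarly, $\int\chi\,\nu\cdot\omega(u,A)\,dx=\int X\cdot(A+j(u,A))\,dx$. Since $A+j(u,A)=(1-|u|^2)A+\im(\bar u\nabla u)$, the difference of the two fields tested against $X$ is
$$(|u_0|^2-|u|^2)A+(1-|u_0|^2)(A-A_0)+\im\big((\bar u-\bar u_0)(\nabla u+\nabla u_0)\big)+\nabla\im(\bar u_0u).$$
The last term does not contribute, because $\dv X=0$. By \eqref{L2} and \eqref{moll}, the other three are bounded by $CM$ in $L^1(B_R)$. This proves \eqref{fr2}.

Finally, $\int\chi\,\nu\cdot\curl A\,dx=\int(\rho_\eps*\chi)\,\nu\cdot\BB\,dx$. Hence the left-hand side of \eqref{fr3} is at most $C\frac{\eps}{R}R^{3/2}\sqrt M+CRM/q\le CR$.\qed

We now average the local estimates over all centers, a device used for Ginzburg-Landau energies by Sandier \& Serfaty \cite{SS2}.

\proof{ of Theorem \ref{thm1}} Let $q\ge256$ and $R=q^{1/8}\ge2$. Let $(\psi,n)$ be admissible with $|\psi|\le1$. We denote by $M(z)$ and $T(z)$ the quantities \eqref{defMT} for the translated pair $(\psi,n)(z+\cdot)$, and we set
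$$e_R=\frac{\chi*e}{\int\chi},\qquad b_R=\frac{\chi*b}{\int\chi}.$$
All these functions of $z$ are periodic. By Fubini's theorem, $\int\nabla\chi=0$ and \eqref{apriori},
\begin{equation}\label{means}
\av{e_R}=\av e,\qquad\av{b_R}=\av b,\qquad\av T=\av b\int\chi,\qquad\av M\le CR^3\av e.
\end{equation}

\step{1}{The cost of twist.} For every $z$,
\begin{equation}\label{local1}
2H_{c_1}|T(z)|\le e_R(z)\int\chi+\frac{CM(z)}{R}.
\end{equation}
If $M(z)\le R^5$, this follows from \eqref{ball1}, \eqref{fr1} and \eqref{fr2}. If $M(z)>R^5$, the Cauchy-Schwarz inequality gives $|T(z)|\le CR^{3/2}\sqrt{M(z)}\le CM(z)/R$. Taking the mean of \eqref{local1} and using \eqref{means}, we obtain \eqref{twist}.

\step{2}{The bulk energy.} For every $h\in\RR$ there are numbers $\delta_h(R)\ge0$, independent of $(\psi,n)$ and tending to $0$ as $R\to\infty$, such that
\begin{equation}\label{local2}
e_R(z)-2h\,b_R(z)\ge F(h)-\delta_h(R)\Big(1+\frac{M(z)}{R^3}\Big)\qquad\text{for every }z.
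\end{equation}
If $M(z)\le R^5$, this follows from \eqref{ball2}, \eqref{fr1} and \eqref{fr3}. Otherwise, the left-hand side is at least $-h^2\ge F(h)-h^2M(z)/R^5$. Since truncation does not increase $e_R$ or $M$, \eqref{local2} holds for all admissible pairs.

In computing $f_q(h)$, we may restrict to pairs with $E_h\le0$. These satisfy $\av e\le4h^2$ by \eqref{apriori}. The mean of \eqref{local2} then yields
$$f_q(h)\ge F(h)-\delta_h(R)(1+Ch^2).$$
Together with Proposition \ref{proup}, this proves (ii).

\step{3}{The threshold.} By \eqref{twist}, $h_{c_1}(q)\ge H_{c_1}/(1+Cq^{-1/8})$. The function $f_q$ is concave and nonpositive, and $f_q(0)=0$, so its zero set is an interval. If $h>H_{c_1}$, then $f_q(h)<0$ for large $q$, by (ii) and Lemma \ref{lemF}. Hence $h_{c_1}(q)\to H_{c_1}$.

If $0\le h<h'<h_{c_1}(q)$, then
\begin{equation}\label{unique}
E_h=\Big(1-\frac h{h'}\Big)\av e+\frac h{h'}E_{h'}\ge\Big(1-\frac h{h'}\Big)\av e.
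\end{equation}
Thus a minimizer has $e=0$ a.e. By \eqref{apriori}, $n$ is constant. Then $|\psi|=1$ and $D\psi=0$ show that the pair is a flat smectic.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec2}

The argument is a weighted form of the completion of squares of Bogomol'nyi \cite{Bo}. That identity was applied to a two-dimensional reduction of the smectic energy at $\kappa=1/\sqrt2$ by Akkermans, Ghosh \& Schtalheim \cite{AGS}, and to three-dimensional type I superconductors by Conti, Otto \& Serfaty \cite{COS}. In our case the distinguished direction $n$ varies, which produces an extra term. The weight creates the room needed to absorb it. In this section, $s=|\psi|^2$.

\begin{lem}\label{lembog}
Let $0<\theta<1$ with $c^2(1-\theta)q^2\ge2$. Let $w$ be a real polynomial with $w(0)=0$ and $|w'|\le\theta$ on $[0,1]$. Set $\beta(s)=h-w(s)/2$ and
$$V(s)=\frac{\kappa^2}{2}(1-s)^2-\beta(s)^2-\frac{\theta^2s\,\beta(s)^2}{c(1-\theta)q^2}.$$
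Then every admissible pair with $|\psi|\le1$ satisfies
\begin{equation}\label{bog}
E_h\ge\Big\langle\frac{c(1-\theta)}{2}|D\psi|^2+\frac c2|\BB-\beta n|^2+k_1q^2(\dv n)^2+V(s)\Big\rangle.
\end{equation}
\end{lem}

\proof{ of Lemma \ref{lembog}} Write $w(s)=s\phi(s)$, so that $|\phi|\le\theta$. At a given point, choose positively oriented orthonormal coordinates whose third axis is $n$. Since $\frac12\nabla s+iJ=\bar\psi D\psi$, we have $n\cdot(\nabla s\times J)=2s\im(\overline{D_1\psi}\,D_2\psi)$. Combined with \eqref{curlj}, this gives
$$n\cdot\curl(\phi(s)J)=2w'(s)\im(\overline{D_1\psi}\,D_2\psi)-w(s)b\le\theta|D_\perp\psi|^2-w(s)b.$$
The mean of the left-hand side is $\frac1q\av{\phi(s)J\cdot\BB}$. This integration by parts is justified by mollifying $n$, since $\phi(s)J\in L^2_{loc}$ and its curl is in $L^1_{loc}$. Therefore
$$\theta\av{|D_\perp\psi|^2}\ge\av{w(s)b}-\frac\theta q\av{|\psi|\,|D\psi|\,|\BB|}.$$
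We insert this in $E_h$. Using $b^2+wb-2hb=(b-\beta)^2-\beta^2$ and $(b-\beta)^2+k_3|\BB_\perp|^2\ge c|\BB-\beta n|^2$, we get
\begin{align*}
E_h\ge\Big\langle&c(1-\theta)|D\psi|^2+c|\BB-\beta n|^2+k_1q^2(\dv n)^2\\
&+\frac{\kappa^2}{2}(1-s)^2-\beta^2-\frac\theta q|\psi|\,|D\psi|\,|\BB|\Big\rangle.
\end{align*}
By $|\BB|\le|\BB-\beta n|+|\beta|$ and Young's inequality,
$$\frac\theta q|\psi|\,|D\psi|\,|\BB|\le\frac{c(1-\theta)}{2}|D\psi|^2+\frac{|\BB-\beta n|^2+\theta^2s\beta^2}{c(1-\theta)q^2}.$$
The assumption on $q$ now gives \eqref{bog}.\qed

\proof{ of Theorem \ref{thm2}} Note that $V(0)=\kappa^2/2-h^2$ is the energy of the cholesteric. Suppose that $w$ can be chosen so that $V(s)>V(0)$ on $(0,1]$. Then, by \eqref{bog}, the cholesterics are minimizers, and every minimizer has $\psi=0$ and $\BB=hn$.

\step{1}{Type I, $h\le3\kappa$.} Let $d=1-\sqrt2\kappa=1-2H_c$, so that $cdq\ge6$. We first assume that $H_c\le h\le3\kappa$ and choose
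$$w(s)=2H_c\,s\Big(1+\frac d2(1-s)\Big),\qquad\theta=2H_c\Big(1+\frac d2\Big).$$
Then $|w'|\le\theta$, $1-\theta\ge d/2$ and $\theta^2\le\min\{1,3H_c\}$. In particular, Lemma \ref{lembog} applies. We have
$$\beta=h-H_c+H_c(1-s)\Big(1-\frac{ds}{2}\Big).$$
Since $\kappa^2/2=H_c^2$, it follows that
\begin{align*}
\frac{\kappa^2}{2}(1-s)^2-\beta^2-V(0)&=H_c^2(1-s)^2\Big(1-\Big(1-\frac{ds}{2}\Big)^2\Big)+(h-H_c)\,w(s)\\
&\ge\frac d2H_c^2\,s(1-s)^2+2H_c(h-H_c)s.
\end{align*}
Using $h-H_c\le3$ and $cdq^2\ge36/d$, we bound the last term of $V$ by
$$\frac{4\theta^2s}{cdq^2}\Big((h-H_c)^2+H_c^2(1-s)^2\Big)\le H_c(h-H_c)s+\frac d4H_c^2\,s(1-s)^2.$$
Hence
\begin{equation}\label{typeI}
V(s)-V(0)\ge\frac d4H_c^2\,s(1-s)^2+H_c(h-H_c)s.
\end{equation}
This settles the range $H_c<h\le3\kappa$.

At $h=H_c$, \eqref{bog} and \eqref{typeI} give $E_h\ge0$. Equality forces $D\psi=0$, so that $|\psi|$ is constant, and this constant is $0$ or $1$. In the first case $\BB=hn$, and the pair is a cholesteric. In the second case $\BB=0$ and $\dv n=0$, and the pair is a flat smectic. For $h<H_c$, we use \eqref{unique} with $h'=H_c$.

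\step{2}{Large chirality.} We take $w(s)=\theta s$. If $\theta^2\le2\kappa^2$ and $\theta\le4h$, then $|\beta|\le h$ and
\begin{equation}\label{large}
V(s)-V(0)\ge\Big(\theta h-\kappa^2-\frac{(\theta h)^2}{c(1-\theta)q^2}\Big)s,
\end{equation}
where we dropped the nonnegative term $(\kappa^2/2-\theta^2/4)s^2$.

In case (i) with $h\ge3\kappa$, choose $\theta=2\kappa^2/h\le2\kappa/3<1/2$. As $cq\ge6$, all conditions on $\theta$ hold. The bracket in \eqref{large} is at least $\kappa^2-8\kappa^4/(cq^2)>0$. This completes the proof of (i).

In case (ii), let $\delta=3\kappa/(cq)\le1/2$ and $h\ge\kappa^2(1+2\delta)$. Choose $\theta=\kappa^2(1+\delta)/h$. Then $1-\theta\ge\delta/2$, so that $c^2(1-\theta)q^2\ge9\kappa^2\ge2$. The other two conditions on $\theta$ hold because $\theta<1$ and $h\ge\kappa^2\ge1/2$. The bracket in \eqref{large} is at least
$$\delta\kappa^2-\frac{9\kappa^4}{2c\delta q^2}=\delta\kappa^2\Big(1-\frac c2\Big)>0.$$

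\step{3}{Instability of the cholesteric.} Let $h>0$, $\alpha=hx_1/q$ and
$$n=(0,\sin\alpha,\cos\alpha),\qquad\psi=t\,\phi(x_1)\,e^{iqx_3},$$
with $t$ and $\phi$ real. Then
\begin{align*}
|D_\perp\psi|^2+\gamma|D_\parallel\psi|^2&=t^2\Big(\phi'^2+q^2\big(\sin^2\alpha+\gamma(1-\cos\alpha)^2\big)\phi^2\Big)\\
&\le t^2\Big(\phi'^2+\Big(h^2x_1^2+\frac{\gamma h^4x_1^4}{4q^2}\Big)\phi^2\Big).
\end{align*}
For $\phi=e^{-hx_1^2/2}$, the integral of the right-hand side over $x_1\in\RR$ equals
$$t^2\Big(h+\frac{3\gamma h^2}{16q^2}\Big)\int_\RR\phi^2\,dx_1.$$
If $h\le\kappa^2\big(1-\frac{3\gamma\kappa^2}{16q^2}\big)$, this is strictly less than $t^2\kappa^2\int\phi^2$. We truncate $\phi$ so that the strict inequality persists, and repeat it periodically with a period that is a large multiple of $2\pi q/h$. For small $t\ne0$, the resulting admissible pair has $E_h<\kappa^2/2-h^2$.\qed

\section{Proof of Theorem \ref{thm3}}\label{sec3}

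By Lemma \ref{lemF}, $F(0)=0>F(h)$. Concavity gives $F'(h)\le F(h)/h<0$, i.e., $b_*>0$. By Theorem \ref{thm1}, $E_h(\psi_q,n_q)\to F(h)$, and by \eqref{apriori}, $\av{e+q^2|\nabla n_q|^2}$ stays bounded.

\step{1}{Layers, compression, splay and bend.} Pointwise, $e-2hb\ge\kappa^2/2-h^2-\kappa^2|\psi_q|^2$. Hence, by Lemma \ref{lemF},
$$\kappa^2\liminf\av{|\psi_q|^2}\ge\frac{\kappa^2}{2}-h^2-F(h)>0.$$
Next we apply Theorem \ref{thm1} (ii) with $\gamma,k_1,k_3$ replaced by their halves. The limit $F$ is unchanged, so that
$$\liminf\Big(E_h-\frac12\av{\gamma|D_\parallel\psi_q|^2+k_1q^2(\dv n_q)^2+k_3|\BB_\perp|^2}\Big)\ge F(h).$$
This gives the last assertion in \eqref{mixed}.

\step{2}{The twist is evenly distributed.} Let $R=q^{1/8}$ and $t>0$. We apply \eqref{local2} with $h+t$ where $b_R\ge b_*$, and with $h-t$ elsewhere. Since $F(h\pm t)=F(h)\mp2tb_*+o(t)$, we find
$$e_R-2h\,b_R\ge F(h)+2t\,|b_R-b_*|-o(t)-\big(\delta_{h+t}(R)+\delta_{h-t}(R)\big)\Big(1+\frac M{R^3}\Big),$$
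where $o(t)$ depends only on $F$ and $h$. We take the mean, use \eqref{means}, and let first $q\to\infty$ and then $t\to0$. This shows that $\av{|b_R-b_*|}\to0$. In particular, $\av b\to b_*$.

\step{3}{The scale of the pitch.} Let $\xi_q=|\BB_\perp|^2+|b_R-b_*|$ and $\eps_q=\av{\xi_q}+1/q$, so that $\eps_q\to0$. The periodic functions
$$\Phi_q(z)=\int_{\RR^3}\exp(-|y|)\,\Big(e+q^2|\nabla n_q|^2+\frac{\xi_q}{\eps_q}\Big)(z+qy)\,dy$$
have means bounded by some $\Lambda>0$ independent of $q$. Thus the sets $Z_q=\{\Phi_q\le\Lambda/\delta\}$ have volume fraction at least $1-\delta$.

Let $z_q\in Z_q$, and let a tilde denote composition with $y\mapsto z_q+qy$. The maps $\tilde n_q$ are bounded in $H^1_{loc}$. A subsequence converges to some $N:\RR^3\to S^2$, weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$. The functions $\tilde b$ are bounded in $L^2_{loc}$. Their mollifications $\tilde b_R$, at the scale $R/q\to0$, converge to $b_*$ in $L^1_{loc}$. Hence $\tilde b\rightharpoonup b_*$ in $L^2_{loc}$. As $\tilde\BB_\perp\to0$ in $L^2_{loc}$, we can pass to the limit in
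$$\curl\tilde n_q=\tilde b\,\tilde n_q+\tilde\BB_\perp$$
and obtain $\curl N=b_*N$. By Proposition \ref{prohelix}, $N$ is a helix. Finally,
$$\tilde\mu=\curl\tilde n_q+\frac1q\curl\tilde J,$$
and $|\tilde J|\le C(1+\tilde e)$ is bounded in $L^1_{loc}$. Therefore $\tilde\mu\to b_*N$ in the sense of distributions.\qed

\section{Upper bound for the bulk energy}\label{secup}

We insert blocks of an almost optimal superconducting state into a helix. The standard basis of $\RR^3$ is denoted by ${\bf e}_1,{\bf e}_2,{\bf e}_3$.

\proof{ of Proposition \ref{proup}} Fix $\delta>0$.

\step{1}{A periodic planar state.} We claim that there are $\ell>0$, a number $\bar b\ne0$, a smooth $\ell\mathbb Z^2$-periodic field $a$ with $\dv a=0$, and a smooth function $U$ on $\RR^2$ with the following property. For $A=\bar b\,x_1{\bf e}_2+a$, the functions $|U|$ and $g(U,A)$ are $\ell\mathbb Z^2$-periodic and
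\begin{equation}\label{planar}
\av{g(U,A)-2h\curl A}\le F(h)+\delta.
\end{equation}
Let $Q=(0,\ell)^2$ with $\ell$ large. By Lemma \ref{lemF}, there is an $H^1$ pair with $|u|\le1$ and $\int_Q(g-2h\curl A)\le F(h)\ell^2+1$. As in \eqref{apriori}, $\int_Qg=O(\ell^2)$. We cut off $u$ within unit distance from $\partial Q$, so that it has compact support. By the Cauchy-Schwarz inequality, this costs $O(\ell^{3/2})$. We fix $\ell$ so large that the new energy is below $(F(h)+\delta/2)\ell^2$.

Let $\bar b$ be the mean of $\curl A$ on $Q$, and let $a$ be a periodic divergence-free $H^1_{loc}$ field with $\curl a=\curl A-\bar b$ in $Q$. After a gauge transformation, $A=\bar b\,x_1{\bf e}_2+a$ in $Q$. The energy is continuous in $H^1\times H^1$. By approximation, we may therefore assume that $u\in C_c^\infty(Q)$, that $a$ is smooth and that $\bar b\ne0$. The claim follows by setting
$$U(x+\ell k)=e^{i\bar b\ell k_1x_2}u(x)\qquad\text{for }x\in\overline Q,\ k=(k_1,k_2)\in\mathbb Z^2.$$

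\step{2}{One block.} We regard $U$, $a$ and $A$ as functions on $\RR^3$ that are independent of $x_3$. Let $S$ be a large multiple of $\ell$ and $K=(0,S)^3$. Choose $\zeta\in C_c^\infty(K,[0,1])$ with $|\nabla\zeta|\le C$ and $\zeta=1$ at distance at least $1$ from $\partial K$. We consider the helix
$$N(x)=\Big(0,\ \sin\frac{\bar bx_1}{q},\ \cos\frac{\bar bx_1}{q}\Big)$$
and define in $K$, for large $q$,
$$n=\frac{N+\zeta a/q}{|N+\zeta a/q|},\qquad\psi=e^{iqx_3}\zeta U.$$
Near $\partial K$, this pair equals $(0,N)$.

Let $\hat A=\bar b\,x_1{\bf e}_2+\zeta a$. Since $\hat A\cdot{\bf e}_3=0$, we have $q(n-{\bf e}_3)\to\hat A$ in $C^1(\overline K)$ as $q\to\infty$. Hence, uniformly in $K$,
$$n\to{\bf e}_3,\qquad e^{-iqx_3}D\psi\to(\nabla-i\hat A)(\zeta U),\qquad\BB\to\curl\hat A,\qquad q\dv n\to\dv\hat A.$$
At distance greater than $1$ from $\partial K$, the compression, splay and bend terms vanish in the limit, and $e-2hb\to g(U,A)-2h\curl A$. The rest of $K$ has volume at most $6S^2$. There the limiting density is bounded independently of $S$, because
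$$(\nabla-i\hat A)U=(\nabla-iA)U+i(1-\zeta)aU$$
is bounded. By \eqref{planar}, we can fix $S$ so large that
\begin{equation}\label{block}
\limsup_{q\to\infty}\int_K(e-2hb)\,dx\le\big(F(h)+2\delta\big)S^3.
\end{equation}

\step{3}{Stacking the blocks.} Let $\mathcal R_t$ be the rotation about ${\bf e}_1$ that takes ${\bf e}_3$ to $N(t{\bf e}_1)$. The vector field $N$ is invariant under the screw motions
$$x\mapsto\mathcal R_tx+t{\bf e}_1+y,\qquad y\perp{\bf e}_1,$$
and these motions preserve the energy. Let $P=2\pi q/|\bar b|$ be the pitch of $N$. For each integer $k$, we tile the slab $\{kS<x_1<(k+1)S\}$ by images of $K$ under screw motions with $t=kS$. We keep the images contained in $(0,P)^3$ and place in each of them the corresponding copy of the block. In the rest of $(0,P)^3$, we set $(\psi,n)=(0,N)$.

The periodic extension of this pair is admissible. The uncovered part has volume fraction at most $CS/P$, which tends to $0$, and there $e-2hb=\kappa^2/2+\bar b^2-2h\bar b$. By \eqref{block},
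$$\limsup_{q\to\infty}f_q(h)\le F(h)+2\delta.$$
Since $\delta$ is arbitrary, the proposition is proved.\qed

\section{Appendix}

The following characterization of helices is known (see Bauman, Calderer, Liu \& Phillips \cite{BCLP}). We include a proof for the whole space.

\begin{pro}\label{prohelix}
Let $\tau\ne0$ and let $n\in H^1_{loc}(\RR^3,S^2)$ satisfy $\curl n=\tau n$. Then, up to an orientation-preserving rigid motion, $n(x)=(0,\sin\tau x_1,\cos\tau x_1)$.
\end{pro}

\proof{} We have $\dv n=0$ and $-\Delta n=\tau^2n$. Thus $n$ is smooth, and $|n|=1$ gives $|\nabla n|^2=\tau^2$. The matrix $G=(\partial_jn_i)$ satisfies $G^Tn=0$. It also satisfies $Gn=0$, because $\curl n$ is parallel to $n$. Moreover, $\operatorname{tr}G=0$ and $\operatorname{tr}G^2=|\nabla n|^2-|\curl n|^2=0$. So $G$ is a nonzero nilpotent map of the plane $n^\perp$. Locally, there is then a smooth unit field $m\perp n$ such that
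$$\partial_jn=\tau m_j\,p,\qquad p=n\times m,$$
the coefficient being fixed by $\curl n=\tau n$. As $(m,p,n)$ is orthonormal, there are functions $\lambda_k$ with $\partial_km=\lambda_kp$ and $\partial_kp=-\tau m_kn-\lambda_km$. Therefore
$$\partial_k\partial_jn=\tau\lambda_kp_j\,p-\tau^2m_jm_k\,n-\tau m_j\lambda_k\,m.$$
Symmetry in $j$ and $k$ shows that the vector $(\lambda_k)$ is parallel to both $p$ and $m$, so it vanishes. Hence $m$ is constant, and $n$ rotates about $m$ at the rate $\tau$ as a function of $m\cdot x$.\qed

\end{document}
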